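\documentclass[10pt]{article}
\usepackage[text={6in,650pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\Can}{\mathbf{Can}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
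\numberwithin{equation}{section}

\title{A short computation of the homology\\ of the Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Szymik and Wahl that the Higman--Thompson group $\rmV_{n,r}$ has the homology, with all local coefficients, of a component of the infinite loop space of the mod $n-1$ Moore spectrum. Homological stability comes from the action on the poset of proper non-empty clopen subsets of a Cantor set, which is an infinite-dimensional sphere. The stable homology comes from a resolution by free permutative groupoids, which reduces the calculation to the chain complex $\bbZ\xrightarrow{n-1}\bbZ$.
\end{abstract}

\section*{Introduction}

Thompson's group $\rmV$ was one of the first known finitely presented infinite simple groups. Higman~\cite{Higman} placed it in a family $\rmV_{n,r}$, for $n\ge2$ and $r\ge1$, in which $\rmV=\rmV_{2,1}$. In 1992, Brown~\cite{Brown92} showed that $\rmV$ has the rational homology of a point and raised the question of its integral homology. Szymik and Wahl~\cite{SW} settled the question by determining the homology of the whole family.

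To state their result, recall that a Cantor algebra of type $n$ is a set $S$ with a bijection $S\to S^n$, and that $\rmV_{n,r}$ is the automorphism group of the free such algebra on $r$ generators. Write $\bbM_{n-1}$ for the cofiber of the self-map of degree $n-1$ of the sphere spectrum $\bbS$, and $\Omega_0^\infty\bbM_{n-1}$ for the base point component of its infinite loop space. This paper gives a short proof of the following.

\begin{Th}[Szymik--Wahl]\label{thm:main}
Let $n\ge2$ and $r\ge1$. There is a map $\rmB\rmV_{n,r}\to\Omega^\infty_0\bbM_{n-1}$ such that
\[
\rmH_*(\rmV_{n,r};M)\longrightarrow\rmH_*(\Omega^\infty_0\bbM_{n-1};M)
\]
is an isomorphism for every local coefficient system $M$ on $\Omega^\infty_0\bbM_{n-1}$.
\end{Th}

\begin{Co}[Szymik--Wahl]\label{cor:acyclic}
The group $\rmV$ is acyclic, and every $\rmV_{n,r}$ is rationally acyclic.
\end{Co}

The proof in~\cite{SW} has two parts, joined by the group completion theorem. The first is homological stability in $r$. It applies the general theorem of Randal-Williams and Wahl~\cite{RWW}, after a connectivity argument that passes through several simplicial complexes. The second computes the algebraic K-theory of free Cantor algebras, by comparing their groupoid, through two intermediate categories, with a homotopy colimit in the sense of Thomason~\cite{Thomason}. Other approaches have appeared since. Li~\cite{Li} treats topological full groups and identifies the homology of the corresponding K-theory spectrum with groupoid homology. Kupers, Lemann, Malkiewich, Miller and Sroka~\cite{KLMMS} treat scissors automorphism groups by means of the K-theory of assemblers. Both are much more general, and both obtain stability from~\cite{RWW} and a connectivity argument. Delarue~\cite{Delarue} recomputes the stable homology by scanning a space of embedded trees.

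We keep the division into two parts, and replace each part by a direct argument.

For stability, we let the group act on the poset of proper non-empty clopen subsets of its Cantor set. This poset is a union of spheres of growing dimension, so it is contractible. The action shows that the first non-zero relative homology group would be generated by classes supported away from some clopen set. Such classes can be conjugated into the smaller group, so they vanish. This gives stability in all degrees at once, with twisted coefficients, and without a stability machine or a stable range.

For the K-theory, we equip a Cantor set with a chain of $p+1$ bases, each refining the one before. This does not change the homotopy type when $p$ varies, because the poset of bases is directed. For fixed $p$, the only symmetries left are permutations of the first basis, so the Barratt--Priddy--Quillen theorem applies. The homology of the K-theory spectrum is therefore that of an explicit complex spanned by chains of trees. Every non-trivial tree begins with the same caret, and for that reason all but two generators cancel. They are the two cells of the Moore spectrum.

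Several ingredients have a history. The poset of clopen sets is an instance of the splitting complexes that go back to Charney~\cite{Charney} and are used systematically by Galatius, Kupers and Randal-Williams~\cite{GKRW}. Combining an equivariant spectral sequence with conjugation is the pattern of Quillen's stability argument; see~\cite{RWW}. The poset of bases is due to Higman~\cite{Higman} and Brown~\cite{Brown87}. Our resolution is suggested by the descriptions of Thompson groups through freely generated monoidal categories given by Fiore and Leinster~\cite{FL} and Thumann~\cite{Thumann}. The freeness of its terms is a familiar feature of categories built from operads; see~\cite{BS}. Studying the spectrum through its homology follows Li~\cite{Li}. No result from these papers is assumed. Beyond textbook homological algebra and homotopy theory, we use only Segal's K-theory functor, the Barratt--Priddy--Quillen theorem and the group completion theorem, and we state these where they are needed.

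Section~\ref{sec:cantor} describes the groups by their action on Cantor sets. Section~\ref{sec:stability} proves stability, and Section~\ref{sec:K} computes the K-theory; these two sections are independent of each other. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and its corollary. We fix throughout an alphabet $A$ with $n\ge2$ letters.

\section{Cantor sets}\label{sec:cantor}

This section recalls the standard description of $\rmV_{n,r}$ by prefix replacements and records how clopen sets can be moved around. The material is well known, and proofs are included for completeness.

Let $A^*$ be the monoid of finite words in $A$, with empty word $\eps$, and let $C$ be the Cantor set of infinite words. Put
\[
C_r=\{1,\dots,r\}\times C\qquad\text{and}\qquad C_\infty=\bigcup_{r\ge0}C_r,
\]
so that $C_0$ is empty, and identify $C$ with $C_1$. A \emph{cone} of depth $m$ is a set $\{i\}\times uC$, where $u$ is a word of length $m$. A \emph{region} is a non-empty compact open subset of $C_\infty$. Two cones are nested or disjoint, so every region is a finite disjoint union of cones.

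\begin{definition}
A map between compact open subsets of $C_\infty$ is a \emph{local similarity} if its source is partitioned into finitely many cones, on each of which it has the form $(i,u\xi)\mapsto(j,v\xi)$. Bijective local similarities are called \emph{isomorphisms}. They are closed under composition and inversion, and $\rmV(X)$ denotes the group of automorphisms of $X$.
\end{definition}

Extending by the identity, we regard each $\rmV(X)$ as a subgroup of $\rmV_\infty=\bigcup_r\rmV(C_r)$.

Words act on the right on local similarities $f\colon C\to C_r$ by $(fw)(\xi)=f(w\xi)$. Let $e_i\colon C\to C_r$ be the inclusion of the $i$-th copy, and call the maps $e_iu$, for $u\in A^*$, \emph{standard}. By the definition of a local similarity,
\begin{equation}\label{eq:standard}
fw\text{ is standard for all sufficiently long words }w.
\end{equation}

\begin{lemma}\label{lem:model}
For $r\ge1$, the group $\rmV(C_r)$ is isomorphic to $\rmV_{n,r}$.
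\end{lemma}

\begin{proof}
A Cantor algebra of type $n$ is the same as a right $A^*$-set $S$ for which $s\mapsto(sa)_{a\in A}$ is a bijection $S\to S^A$. Then $S\to S^{A^k}$ is bijective for every $k$. The set $L$ of local similarities $C\to C_r$ is such an algebra, and we claim that it is free on $e_1,\dots,e_r$.

Let $S$ be a Cantor algebra and $s_1,\dots,s_r\in S$. Given $f\in L$, use~\eqref{eq:standard} to choose $k$ with $fw=e_{i(w)}u(w)$ for all $w\in A^k$. Let $\varphi(f)\in S$ be the unique element with $\varphi(f)w=s_{i(w)}u(w)$ for all these $w$. Increasing $k$ does not change $\varphi(f)$, and hence $\varphi(fa)=\varphi(f)a$. So $\varphi$ is a homomorphism with $\varphi(e_i)=s_i$, and it is the only one, since its defining formula is forced.

An $r$-tuple in $L$ is the same as a local similarity $g\colon C_r\to C_r$, and the corresponding endomorphism of $L$ is $f\mapsto g\circ f$. This is an isomorphism of monoids. Now pass to invertible elements.
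\end{proof}

Splitting a cone into its $n$ maximal proper subcones raises the number of cones in a partition by $n-1$. Any two partitions of a region $X$ into cones can be split until they agree. The number of cones thus defines a \emph{class} $[X]\in\bbZ/(n-1)$, which is additive on disjoint unions.

\begin{lemma}\label{lem:regions}
\leavevmode
\begin{enumerate}
\item[(i)] Two regions are isomorphic if and only if they have the same class.
\item[(ii)] Every region has a proper subregion of any given class.
\item[(iii)] For regions $U\subsetneq Y$ and $W\subseteq Y$, there is a $g\in\rmV(Y)$ with $gU\subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism carries some partition into cones to a partition into cones. Conversely, regions of the same class can be split into equally many cones, and these can be matched by prefix replacements. This proves~(i). For~(ii), split the region into at least $n$ cones and take between $1$ and $n-1$ of them. For~(iii), choose a region $U'\subsetneq W$ with $[U']=[U]$. By~(i), there are isomorphisms $U\to U'$ and $Y\setminus U\to Y\setminus U'$, and their union is the required $g$.
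\end{proof}

\section{Stability}\label{sec:stability}

In this section, $M$ is a $\rmV_\infty$-module on which the commutator subgroup acts trivially. Our goal is the following.

\begin{theorem}\label{thm:stability}
For all regions $X\subseteq Y$, the map $\rmH_*(\rmV(X);M)\to\rmH_*(\rmV(Y);M)$ is an isomorphism.
\end{theorem}

Fix a free resolution $F$ of $\bbZ$ over $\rmV_\infty$. For subgroups $H\le G$ of $\rmV_\infty$, the relative homology $\rmH_*(G,H;M)$ is the homology of the mapping cone of $F\otimes_HM\to F\otimes_GM$. We abbreviate
\[
h_d(X)=\rmH_d(\rmV(X);M)\qquad\text{and}\qquad h_d(Y,X)=\rmH_d(\rmV(Y),\rmV(X);M).
\]
Unlabeled maps between these groups are induced by inclusions. The theorem says that $h_d(Y,X)$ always vanishes.

\subsection{Conjugation}

\begin{lemma}\label{lem:conj}
Let $X\subseteq Y$ be regions and $d\ge0$.
\begin{enumerate}
\item[(i)] For any region $Z\subsetneq X$, the maps $h_d(Z)\to h_d(X)$ and $h_d(Z)\to h_d(Y)$ have the same kernel.
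\item[(ii)] For any region $W\subsetneq Y$, the composite $h_d(W)\to h_d(Y)\to h_d(Y,X)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a region $Y'\supsetneq Y$. Lemma~\ref{lem:regions}(iii) gives $g\in\rmV(Y'\setminus Z)$ with $g(Y\setminus Z)\subseteq X\setminus Z$. Conjugation by $g$ is then a homomorphism $\rmV(Y)\to\rmV(X)$ that is the identity on $\rmV(Z)$. Conjugate elements act on $M$ in the same way, so this homomorphism and the identity of $M$ induce a map $h_d(Y)\to h_d(X)$. Hence each of the two maps out of $h_d(Z)$ factors through the other.

(ii) By Lemma~\ref{lem:regions}(iii), the group $\rmV(W)$ is conjugate in $\rmV(Y)$ to a subgroup of $\rmV(X)$. Conjugate subgroups have the same image in homology~\cite[III.8]{BrownBook}. So the image of $h_d(W)$ in $h_d(Y)$ lies in that of $h_d(X)$.
\end{proof}

\subsection{The poset of subregions}

For a region $X$, let $P(X)$ be the poset of regions $U\subsetneq X$, ordered by inclusion. Write $P_p(X)$ for the set of its $p$-simplices $\sigma=(U_0\subsetneq\dots\subsetneq U_p)$.

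\begin{lemma}\label{lem:poset}
The poset $P(X)$ is contractible. For regions $X\subseteq Y$, the inclusion $P(X)\subseteq P(Y)$ induces bijections $P_p(X)/\rmV(X)\to P_p(Y)/\rmV(Y)$ for all $p\ge0$.
\end{lemma}

\begin{proof}
Given finitely many elements of $P(X)$, there is a partition of $X$ into $m$ cones such that each of the given elements is a union of cones of the partition. We can take $m$ as large as we please. The proper non-empty unions of these $m$ cones form the face poset of the boundary of an $(m-1)$-simplex, which is an $(m-2)$-sphere. So every map from a sphere to $|P(X)|$ is null-homotopic.

A simplex $\sigma\in P_p(X)$ cuts $X$ into the regions $U_0,\ U_1\setminus U_0,\ \dots,\ U_p\setminus U_{p-1},\ X\setminus U_p$. By Lemma~\ref{lem:regions}(i), two simplices lie in the same orbit if and only if they have the same sequence of classes $([U_0],\dots,[U_p])$. By Lemma~\ref{lem:regions}(ii), every sequence occurs. The same holds for $Y$.
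\end{proof}

\begin{proposition}\label{prop:generation}
Suppose that $h_q(Y,X)=0$ for all $q<d$ and all regions $X\subseteq Y$. Then, for all regions $X\subseteq Y$, the map
\[
\bigoplus_{U\in P(X)}h_d(Y\setminus U,X\setminus U)\longrightarrow h_d(Y,X)
\]
is surjective.
\end{proposition}

\begin{proof}
We use a relative form of the spectral sequence of a group action~\cite[VII.7]{BrownBook}. As $P(X)$ and $P(Y)$ are contractible, the mapping cone of
\[
F\otimes_{\rmV(X)}\bigl(\bbZ[P_\bullet(X)]\otimes M\bigr)\longrightarrow F\otimes_{\rmV(Y)}\bigl(\bbZ[P_\bullet(Y)]\otimes M\bigr)
\]
has homology $h_*(Y,X)$. Filter it by simplicial degree. By Lemma~\ref{lem:poset}, a set of orbit representatives $\sigma$ for $P_p(X)$ is also one for $P_p(Y)$. The stabilizers of $\sigma$ in $\rmV(X)$ and in $\rmV(Y)$ are $K_\sigma\times\rmV(X\setminus U_p)$ and $K_\sigma\times\rmV(Y\setminus U_p)$, with the same first factor
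\[
K_\sigma=\rmV(U_0)\times\rmV(U_1\setminus U_0)\times\dots\times\rmV(U_p\setminus U_{p-1}).
\]
Shapiro's lemma therefore gives a first quadrant spectral sequence
\[
\rmE^1_{p,q}=\bigoplus_\sigma\rmH_q\bigl(K_\sigma\times\rmV(Y\setminus U_p),\,K_\sigma\times\rmV(X\setminus U_p);M\bigr)\ \Longrightarrow\ h_{p+q}(Y,X),
\]
whose edge map $\rmE^1_{0,q}\to h_q(Y,X)$ is induced by the inclusions of the stabilizers.

The summand indexed by $\sigma$ is the abutment of the relative Serre spectral sequence for the projection to $K_\sigma$, which has
\[
\rmE^2_{i,j}=\rmH_i\bigl(K_\sigma;h_j(Y\setminus U_p,X\setminus U_p)\bigr).
\]
By hypothesis, these groups vanish for $j<d$. So the summand is zero for $q<d$, and for $q=d$ it is a quotient of $h_d(Y\setminus U_p,X\setminus U_p)$ by the map induced by inclusion. The first statement shows that the edge map $\rmE^1_{0,d}\to h_d(Y,X)$ is onto, and the second, for $p=0$, completes the proof.
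\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We prove by induction on $d$ that $h_d(Y,X)=0$ for all regions $X\subseteq Y$. For $d=0$ this holds because the map on coinvariants is onto. Let $d\ge1$, and assume the claim in lower degrees.

Choose a region $Z\subsetneq X$. Since $h_{d-1}(X,Z)=0$, the map $h_{d-1}(Z)\to h_{d-1}(X)$ is onto. Lemma~\ref{lem:conj}(i) then shows that $h_{d-1}(X)\to h_{d-1}(Y)$ is injective. By the long exact sequence, $h_d(Y)\to h_d(Y,X)$ is onto.

This holds for all pairs of regions, and in particular for the pairs $X\setminus U\subseteq Y\setminus U$ of Proposition~\ref{prop:generation}. Hence $h_d(Y,X)$ is generated by the images of the composites
\[
h_d(Y\setminus U)\longrightarrow h_d(Y)\longrightarrow h_d(Y,X),\qquad U\in P(X).
\]
They are all zero by Lemma~\ref{lem:conj}(ii).
\end{proof}

\section{The K-theory of Cantor sets}\label{sec:K}

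Let $\Can$ be the groupoid of the sets $C_r$, for $r\ge0$, and their isomorphisms. It is permutative, that is, symmetric monoidal with strict associativity and unit. The sum $C_r\oplus C_s=C_{r+s}$ places the two summands side by side, and the symmetry is the block permutation. In this section we determine its K-theory spectrum.

\begin{theorem}\label{thm:K}
There is an equivalence $\bbM_{n-1}\simeq\bbK(\Can)$.
\end{theorem}

\subsection{Recollections on K-theory}\label{sec:recall}

Segal's construction~\cite{Segal,May} assigns to a small permutative category $\bfA$ and a finite pointed set $S$ a category $\bfA\langle S\rangle$. It is functorial in $S$ and in strict symmetric monoidal functors of $\bfA$. If $S$ has $k$ points besides the base point, there is an equivalence of categories $\bfA\langle S\rangle\to\bfA^k$, natural in $\bfA$. The connective spectrum $\bbK(\bfA)$ has as its $m$-th space the diagonal of the nerve $\rmN\bfA\langle S^m_\bullet\rangle$, where $S^m_\bullet$ is a finite simplicial $m$-sphere. We need two classical facts about it.
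\begin{enumerate}
\item[(K1)] There is an equivalence $\Omega^\infty\bbK(\bfA)\simeq\Omega\rmB|\bfA|$, and $\pi_0\bbK(\bfA)$ is naturally the Grothendieck group of the monoid $\pi_0|\bfA|$~\cite{Segal,May}.
\item[(K2)] Let $\bfF(T)$ be the free permutative category on a set $T$. Its objects are the finite sequences in $T$, and its morphisms are the permutations that carry one sequence to another. Then $\bbK(\bfF(T))\simeq\bigvee_T\bbS$. This is the Barratt--Priddy--Quillen theorem~\cite{BP}, \cite[\S3]{Segal}.
\end{enumerate}
We also use the realization lemma: a map of bisimplicial sets that is a weak equivalence in each degree induces a weak equivalence on diagonals. It has the following standard consequence.

\begin{lemma}\label{lem:realization}
Let $\bfA_\bullet\to\bfA$ be an augmented simplicial object in permutative categories and strict symmetric monoidal functors. If $\diag\rmN\bfA_\bullet\to\rmN\bfA$ is a weak equivalence, then there is a spectral sequence
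\[
\rmE^1_{p,q}=\rmH_q(\bbK(\bfA_p))\ \Longrightarrow\ \rmH_{p+q}(\bbK(\bfA))
\]
in integral spectrum homology, where $d^1$ is the alternating sum of the face maps.
\end{lemma}

\begin{proof}
For every $S$, the realization lemma identifies $\diag\rmN\bfA_\bullet\langle S\rangle\to\rmN\bfA\langle S\rangle$, up to weak equivalence, with a power of the map $\diag\rmN\bfA_\bullet\to\rmN\bfA$. So it is a weak equivalence. Taking $S=S^m_\bullet$ and using the realization lemma again, we see that $\bbK(\bfA)$ is levelwise equivalent to the realization of the simplicial spectrum $\bbK(\bfA_\bullet)$. The skeleton filtration gives the spectral sequence.
\end{proof}

\subsection{A free resolution}

\begin{definition}
A \emph{basis} of $C_r$ is a finite set $B$ of injective local similarities $C\to C_r$ whose images partition $C_r$. We write $B\le B'$ if every element of $B'$ has the form $bw$ with $b\in B$ and $w\in A^*$. A \emph{code} is a finite set $E\subset A^*$ such that the cones $wC$, for $w\in E$, partition $C$.
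\end{definition}

Codes are the sets of leaves of finite rooted $n$-ary trees. Identifying a word $w$ with the map $e_1w$, we view them as the bases of $C_1$ above $\{\eps\}$. The empty set is the only basis of $C_0$.

If $B\le B'$, the expression $bw$ of an element of $B'$ is unique: the image determines $b$, and $b$ is injective. Each set $b^{-1}B'=\{w\mid bw\in B'\}$ is a code, and
\begin{equation}\label{eq:decomposition}
B'=\bigsqcup_{b\in B}b\cdot(b^{-1}B').
\end{equation}
In particular, $|B|<|B'|$ unless $B=B'$, so $\le$ is a partial order. Isomorphisms act on bases by composition and preserve this order.

Let $\Can_p$ be the groupoid with objects $(C_r;B_0\le\dots\le B_p)$, where the $B_i$ are bases of $C_r$. Its morphisms are the isomorphisms $g$ with $gB_i=B_i'$ for all $i$. It is permutative, with sum given by placing sets and bases side by side. Omitting and repeating bases defines a simplicial object $\Can_\bullet$, and forgetting all of them defines an augmentation to $\Can$. All these functors are strict symmetric monoidal.

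\begin{lemma}\label{lem:resolution}
The map $\diag\rmN\Can_\bullet\to\rmN\Can$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $B$ be a basis of $C_r$. By~\eqref{eq:standard}, the basis $BA^k\ge B$ consists of standard maps when $k$ is large. It therefore lies below the basis $\{e_1,\dots,e_r\}A^m$ for all large $m$. So the poset of bases of $C_r$ is non-empty and directed, and hence contractible.

A string of $q$ composable morphisms in $\Can_p$ amounts to a string of $q$ composable morphisms in $\Can$ together with a chain $B_0\le\dots\le B_p$ of bases of its first object. For fixed $q$, the simplicial set $\rmN_q\Can_\bullet$ is thus a disjoint union of nerves of posets of bases, one for each element of $\rmN_q\Can$. Its map to the discrete set $\rmN_q\Can$ is a weak equivalence, and the realization lemma applies.
\end{proof}

Let $T_p$ be the set of chains of codes $\{\eps\}=E_0\le E_1\le\dots\le E_p$. Each of them is an object of $\Can_p$ with underlying set $C_1$.

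\begin{lemma}\label{lem:free}
The functor $\bfF(T_p)\to\Can_p$ that sends $(t_1,\dots,t_r)$ to $t_1\oplus\dots\oplus t_r$ is an equivalence.
\end{lemma}

\begin{proof}
Given an object $(C_r;B_0\le\dots\le B_p)$, label each $b\in B_0$ with the chain
\[
t(b)=(b^{-1}B_0\le\dots\le b^{-1}B_p)\in T_p.
\]
Given a second object $(C_s;B_0'\le\dots\le B_p')$, every bijection $\lambda\colon B_0\to B_0'$ is induced by exactly one isomorphism $g\colon C_r\to C_s$, namely the one with $g\circ b=\lambda(b)$ for all $b\in B_0$. By~\eqref{eq:decomposition}, we have $gB_i=B_i'$ for all $i$ if and only if $\lambda$ preserves labels. So the morphisms of $\Can_p$ are the label-preserving bijections of first bases.

The first basis of $t_1\oplus\dots\oplus t_r$ is $\{e_1,\dots,e_r\}$, and $e_i$ has label $t_i$. Hence the functor is fully faithful, and every object is isomorphic to the sum of its labels.
\end{proof}

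\subsection{Chains of trees}

Lemma~\ref{lem:free} and~(K2) show that $\bbK(\Can_p)$ is a wedge of copies of $\bbS$. Its homology is concentrated in degree zero. There, by the Hurewicz theorem and~(K1), it is naturally the Grothendieck group of $\Can_p$, which is $\bbZ[T_p]$. Lemmas~\ref{lem:realization} and~\ref{lem:resolution} now give
\begin{equation}\label{eq:homology}
\rmH_*(\bbK(\Can))\cong\rmH_*(\bbZ[T_\bullet]).
\end{equation}
The structure maps of the simplicial abelian group $\bbZ[T_\bullet]$ are those of $\Can_\bullet$. A degeneracy repeats an entry of a chain, and the face $d_i$ omits $E_i$ when $i\ge1$. Omitting $E_0$ gives an object with first basis $E_1$, which is the sum of its labels:
\[
d_0(E_0\le\dots\le E_p)=\sum_{w\in E_1}(w^{-1}E_1\le\dots\le w^{-1}E_p).
\]

\begin{proposition}\label{prop:trees}
The homology of $\bbZ[T_\bullet]$ is $\bbZ/(n-1)$ in degree zero and vanishes in all other degrees.
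\end{proposition}

\begin{proof}
We use the normalized complex $D$, the quotient by degenerate elements. It has a basis of strict chains $\{\eps\}=E_0<\dots<E_p$. Filter $D$ by the size $|E_p|$ of the last code. On a strict chain with $p\ge1$, the inner faces keep $E_p$, and $d_p$ lowers the size. So does $d_0$, because the codes $w^{-1}E_p$, for $w\in E_1$, are at least two in number and their sizes add up to $|E_p|$. The associated graded complex is therefore a direct sum of complexes $D(E)$, one for each code $E$. Here $D(E)$ is spanned by the strict chains that end in $E$, and its differential is the alternating sum of the inner faces.

Every code other than $\{\eps\}$ consists of non-empty words, and so lies above the code $A$. In particular, $\{\eps\}$ and $A$ are the only codes of size at most $n$. For any other code $E$, the complex $D(E)$ is, up to sign and a shift by two, the augmented chain complex of the poset
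\[
\{E'\mid\{\eps\}<E'<E\}.
\]
This poset has the least element $A$, so $D(E)$ is acyclic.

It follows that $D$ has the same homology as its subcomplex spanned by the chains of size at most $n$. That subcomplex has the generator $x=(\{\eps\})$ in degree zero and the generator $y=(\{\eps\}<A)$ in degree one. Its differential is $d_0y-d_1y=nx-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By~\eqref{eq:homology} and Proposition~\ref{prop:trees}, the connective spectrum $\bbK(\Can)$ has homology $\bbZ/(n-1)$, concentrated in degree zero. By the Hurewicz theorem, its $\pi_0$ is also $\bbZ/(n-1)$. A generator $\bbS\to\bbK(\Can)$ is killed by $n-1$, so it extends to a map $\bbM_{n-1}\to\bbK(\Can)$. This map is an isomorphism on $\rmH_0$, and neither spectrum has any other homology. A homology isomorphism of connective spectra is an equivalence.
\end{proof}

\section{Group completion and homology}\label{sec:main}

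It remains to combine Theorems~\ref{thm:stability} and~\ref{thm:K}. As in~\cite{SW}, we do so with the group completion theorem of McDuff and Segal~\cite{MS}, in the form with local coefficients given in~\cite[Thm.~1.1]{RW}.

\begin{theorem}[Group completion]\label{thm:gc}
Let $\mathcal M$ be a homotopy commutative topological monoid, and let $m\in\mathcal M$ be such that every element of $\pi_0\mathcal M$ divides a power of $[m]$. Then there is a map
\[
\operatorname{hocolim}\bigl(\mathcal M\xrightarrow{\,\cdot m\,}\mathcal M\xrightarrow{\,\cdot m\,}\cdots\bigr)\longrightarrow\Omega\rmB\mathcal M
\]
that induces an isomorphism in homology for every local coefficient system on $\Omega\rmB\mathcal M$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:gc} to $\mathcal M=|\Can|$ and $m=C_1$. The monoid is homotopy commutative because $\Can$ is permutative, and every object is a sum of copies of $C_1$. Based at the object $C_0$ of the first stage, the homotopy colimit has homotopy groups $\colim_r\pi_i(|\Can|,C_r)$. These are $\rmV_\infty$ for $i=1$ and zero for $i>1$, so the corresponding component is a model for $\rmB\rmV_\infty$. The components of $\Omega\rmB|\Can|$ are all equivalent to $\Omega_0^\infty\bbK(\Can)$ by~(K1). With Theorem~\ref{thm:K}, we obtain a map
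\[
\rmB\rmV_\infty\longrightarrow\Omega_0^\infty\bbK(\Can)\simeq\Omega_0^\infty\bbM_{n-1}
\]
that induces an isomorphism in homology for every local system $M$ on the target.

The target has abelian fundamental group, so the commutator subgroup of $\rmV_\infty$ acts trivially on the pullback of $M$. Theorem~\ref{thm:stability} thus applies, and gives for every $r\ge1$ an isomorphism
\[
\rmH_*(\rmV(C_r);M)\xrightarrow{\ \cong\ }\colim_s\rmH_*(\rmV(C_s);M)=\rmH_*(\rmV_\infty;M).
\]
As $\rmV(C_r)\cong\rmV_{n,r}$ by Lemma~\ref{lem:model}, the composite $\rmB\rmV_{n,r}\to\rmB\rmV_\infty\to\Omega_0^\infty\bbM_{n-1}$ is the required map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acyclic}]
For $n=2$, the spectrum $\bbM_{n-1}$ is the cofiber of the identity, so $\Omega_0^\infty\bbM_{n-1}$ is contractible. For every $n$, it is a connected loop space whose homotopy groups are annihilated by $(n-1)^2$, so it has the rational homology of a point.
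\end{proof}

\end{document}
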